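# Lifetime of the prethermal state of an atomic array in a spatially correlated thermal bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms that share a spatially correlated bosonic bath pass through a prethermal state before they thermalize. We determine the lifetime of this state for a lattice of $N$ atoms and a smooth bath correlation function, by proving matching upper and lower bounds on the Liouvillian gap. Let $\xi$ be the correlation length in lattice units, $\omega_0$ the transition frequency and $\gamma_0$ the coupling rate. In the nearly integrable limit $\xi\to\infty$, the lifetime is $\gamma_0^{-1}\sinh(\beta\omega_0)\,\xi^2$ times $N$, $N\ln N$ and $N^{4/3}$ in one, two and three dimensions. This holds up to constant factors, uniformly for $\beta\omega_0\ge1$. The lifetime therefore exceeds the prediction of the equidistant-atom model by a factor that diverges with $N$. We construct a quasi-conserved quantity that lives this long. For arrays much larger than $\xi$, the growth with $N$ stops. In particular, an infinite subwavelength chain or plane in thermal radiation has a nonzero gap, although it is gapless at zero temperature, and we find the order of this gap.

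## I. Introduction

A nearly integrable system relaxes in two stages. It first reaches a generalized Gibbs state fixed by its quasi-conserved quantities, and thermalizes only when these decay [1]. In a Markovian open system, such a plateau corresponds to Liouvillian eigenvalues close to zero [2]. The smallest nonzero decay rate is the Liouvillian gap, and its inverse is the lifetime of the plateau.

Atoms in a spatially correlated bath provide a natural example [3,4]. If all atoms see the same field, their total spin is conserved and each spin sector thermalizes separately [5]. Saha and Bhattacharyya [6] showed that slightly imperfect correlations turn this steady state into a prethermal one, with $\binom N2$ quasi-conserved quantities $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$. They gave all pairs the same correlation $\alpha$, and followed the decay of the plateau for two atoms. Equal distances are possible for at most $d+1$ atoms in $d$ dimensions. The lifetime for a real array, and its dependence on $N$, remained open.

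Related results concern other limits. Decoherence times for exactly collective noise were estimated in Refs. [7,8]. At zero temperature, subradiant modes close the gap of long subwavelength chains [9,10]. Scaling laws are known for the fastest many-body decay rate [11], and a size-independent bound is known for the oscillating modes of a strongly driven array [12]. We know of no earlier sharp estimate of the gap for an array with smooth correlations at positive temperature.

In this work we give such an estimate, both for arrays much smaller and for arrays much larger than the correlation length. The proofs draw on four established ideas:

- A generator with detailed balance is a sum of squares of commutators [13].
- Commutators of noise operators control directions in which the noise does not act [14].
- A field gradient allows global rotations to resolve individual spins [15].
- The hitting time of a random walk on a torus depends on the dimension [16].

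The new steps are many-body inequalities that lose no power of $N$, and an observable that saturates them.

The paper is arranged as follows. Section II defines the model. Sections III and IV treat one and two spins and settle the equidistant model. Section V states and proves the results for $N$ spins. Section VI discusses their meaning and limits, and Sec. VII concludes. The longer calculations are in the appendices.

## II. Description of the system

Two-level atoms occupy the sites $x_j$ of a finite set $\Lambda\subset\mathbb Z^d$. We use the master equation of Ref. [6], which neglects the Lamb shift, but let the correlation depend on distance:

$$
\mathcal L\rho=\sum_{i,j}\Gamma_{ij}\Big[B\big(2\sigma_j^-\rho\sigma_i^+-\{\sigma_i^+\sigma_j^-,\rho\}\big)+A\big(2\sigma_j^+\rho\sigma_i^--\{\sigma_i^-\sigma_j^+,\rho\}\big)\Big].\tag{1}
$$

Here $A=\gamma_0\bar n$, $B=\gamma_0(\bar n+1)$ and $\bar n=(e^{\beta\omega_0}-1)^{-1}$. We set

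$$
R=A+B,\qquad m=\tanh\frac{\beta\omega_0}2,\qquad s=\sqrt{1-m^2},\qquad\text{so that}\quad Rs^2=\frac{2\gamma_0}{\sinh\beta\omega_0}.\tag{2}
$$

The correlations are

$$
\Gamma_{ij}=\alpha\Big(\frac{x_i-x_j}{\xi}\Big),\qquad \alpha(r)=\int e^{ik\cdot r}\mu(dk),\tag{3}
$$

where $\mu$ is an even probability measure. Examples are the Gaussian $e^{-|r|^2}$ and the Lorentzian $(1+|r|^2)^{-1}$.

An isotropic three-dimensional bath with resonant wavelength $2\pi\xi$ gives $\alpha=\sin|r|/|r|$. We call this the *radiation bath*. Its measure $\mu$ is uniform on $[-1,1]$ for a chain. For a plane it has density $(2\pi\sqrt{1-|k|^2})^{-1}$ on the unit disc, and for $d=3$ it is uniform on the unit sphere.

The Gibbs state $\rho_\beta$ is a product state with excited population $p=(1-m)/2$. For $m<1$ we regard observables as vectors, with inner product

$$\langle X,Y\rangle=\operatorname{Tr}\big(\rho_\beta^{1/2}X^\dagger\rho_\beta^{1/2}Y\big).$$

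The identity is a unit vector $\Omega$. The operator $H=-\mathcal L^\dagger/R$ is positive semidefinite (Sec. III) and annihilates $\Omega$. The gap and the lifetime are

$$
\Delta=R\min_{\psi\perp\Omega}\frac{\langle\psi,H\psi\rangle}{\|\psi\|^2},\qquad \tau=\frac1\Delta.\tag{4}
$$

The lifetime controls the loss of memory:

$$
e^{-t/\tau}\le\max_\rho\|e^{t\mathcal L}\rho-\rho_\beta\|_1\le p^{-N/2}e^{-t/\tau}.\tag{5}
$$

The upper bound is the standard $\chi^2$ estimate [17]. For the lower bound, take a Hermitian slowest eigenvector of $H$ and start from its eigenstate with eigenvalue of largest modulus.

The dimension enters through

$$
h(L)=\sum_{x\in\mathbb Z^d,\ 0<|x|_\infty\le L}\frac1{|x|^2}\ \asymp\ \begin{cases}1&d=1,\\ \ln(1+L)&d=2,\\ L^{d-2}&d\ge3.\end{cases}\tag{6}
$$

The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $d$ and $\mu$.

## III. Dynamics of a single spin

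The observables of one atom have the orthonormal basis

$$
|0\rangle=\mathbb 1,\qquad |z\rangle=(\sigma^z+m)/s,\qquad|\pm\rangle=\sqrt{2/s}\,\sigma^\pm .
$$

Define $D=\sqrt{s/2}\,[\sigma^-,\cdot\,]$, $\bar D=-\sqrt{s/2}\,[\sigma^+,\cdot\,]$ and $Z=\frac12[\sigma^z,\cdot\,]$. With the unit vector $|u\rangle=m|0\rangle-s|z\rangle$, they read

$$
D=|u\rangle\langle+|+|-\rangle\langle z|,\qquad \bar D=|u\rangle\langle-|+|+\rangle\langle z|,\qquad Z=|+\rangle\langle+|-|-\rangle\langle-|.\tag{7}
$$

It follows that

$$
[D,\bar D]=sZ,\qquad[Z,D]=-D,\qquad[Z,\bar D]=\bar D,\qquad DD^\dagger\le1,\qquad\bar D\bar D^\dagger\le1.\tag{8}
$$

For one atom $H=D^\dagger D+\bar D^\dagger\bar D$. Its eigenvalues $0,1,1,2$ give the usual Bloch rates.

For a function $f$ on $\Lambda$, write $D[f]=\sum_jf(x_j)D_j$, and likewise $\bar D[f]$ and $Z[f]$. Put

$$
Q[f](\psi)=\|D[f]\psi\|^2+\|\bar D[f]\psi\|^2 .
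$$

A wave-vector subscript, as in $D_k$, $Z_k$ or $Q_k$, stands for $f=e^{ik\cdot x}$. Appendix A shows that

$$
H=\sum_{i,j}\Gamma_{ij}\big(D_i^\dagger D_j+\bar D_i^\dagger\bar D_j\big),\qquad\langle\psi,H\psi\rangle=\int Q_{k/\xi}(\psi)\,\mu(dk).\tag{9}
$$

Let $\mathcal N=\sum_j(1-|0\rangle\langle0|_j)$ count the atoms on which an observable acts. Let $H_{\rm loc}$ be $H$ for $\Gamma=\mathbb 1$. Then

$$
\mathcal N\le H_{\rm loc}\le2\mathcal N,\qquad \int_{[-\pi,\pi]^d}\frac{dk}{(2\pi)^d}\,Q_k(\psi)=\langle\psi,H_{\rm loc}\psi\rangle.\tag{10}
$$

Adding atoms changes neither the norm of an observable nor the form (9) evaluated on it. Hence it cannot increase $\Delta$. The gap of the box $\{1,\dots,L\}^d$ therefore has a limit $\Delta_\infty$ as $L\to\infty$.

## IV. Dynamics of a two-spin correlation

In the above basis, with $|0\rangle$ on all unlisted atoms,

$$
P=\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2-m^2=s\big(s|z_1z_2\rangle-m|z_1\rangle-m|z_2\rangle+|{+_1}{-_2}\rangle+|{-_1}{+_2}\rangle\big).\tag{11}
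$$

Thus $\|P\|^2=s^2(3+m^2)$. Equation (7) gives $D_1P=-D_2P$ and $\|D_1P\|^2=2s^2$, and the same holds for $\bar D$. So $\langle P,HP\rangle=8s^2(1-\Gamma_{12})$. Since also $H\ge\lambda_{\min}(\Gamma)H_{\rm loc}$, we obtain

$$
\lambda_{\min}(\Gamma)\le\frac\Delta R\le\frac{8}{3+m^2}\min_{i\ne j}(1-\Gamma_{ij}).\tag{12}
$$

This settles the equidistant model of Ref. [6]. There $\lambda_{\min}=1-\alpha$, so $\Delta\asymp R(1-\alpha)$ for every $N\ge2$ and every temperature. It also settles a chain with $\alpha(r)=e^{-|r|}$. There $\lambda_{\min}\ge\tanh(1/2\xi)$, so $\Delta\asymp R/\xi$ for $\xi\ge1$.

At zero temperature the left inequality in (12) is an equality. The spectra of (1) and (9) are continuous in $m$ at fixed $R$. At $m=1$, the vectors $\sum_jv_j|+_j\rangle$ give the Rayleigh quotient of $\Gamma$.

For smooth $\alpha$ the two sides of (12) are far apart. The right side is of order $\xi^{-2}$, while the left side vanishes for an infinite subwavelength array in the radiation bath. At positive temperature, neither side gives the correct order.

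## V. Dynamics of the N-spin system

### A. The lifetime

The first result concerns the nearly integrable limit of Ref. [6]. Its hypothesis covers the Gaussian, the Lorentzian and, after rescaling $\xi$, the radiation bath.

**Theorem 1 (compact array).** *Let $\Lambda=\{1,\dots,L\}^d$ with $L\ge2$ and $N=L^d$. Let $\alpha(r)=1-|r|^2+o(|r|^2)$ and $0<m<1$. Then $\kappa=\lim_{\xi\to\infty}\xi^2\Delta/R$ exists, and*

$$
\kappa\ge\frac{s^2}{8\pi^2(N+1)\,h(L)}.\tag{13}
$$

*For $L\ge15$ one also has*

$$
\kappa\lesssim\frac{s^2}{m^6\,N\,h(L)}.\tag{14}
$$

The second result takes the limits in the opposite order.

**Theorem 2 (extended array).** *Let $0<m<1$.*

*(a) Suppose that $\mu$ dominates a positive multiple of Lebesgue measure on a ball around the origin. Then, for every finite $\Lambda\subset\mathbb Z^d$ and every $\xi\ge1$,*

$$
\Delta\gtrsim\frac{Rs^2}{\xi^{d+2}\,h(\xi)}.\tag{15}
$$

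*(b) Suppose that $\mu$ is supported in the unit ball, and let $|\operatorname{supp}\mu|$ be the volume of its support. Then, for $\xi\ge16$,*

$$
\Delta_\infty\lesssim\frac{Rs^2\,|\operatorname{supp}\mu|}{m^6\,\xi^{d+2}\,h(\xi)}.\tag{16}
$$

*(c) For the Gaussian and the Lorentzian, at fixed temperature and large $\xi$, $\Delta_\infty$ exceeds the right side of (15) by at most a factor of order $(\ln\xi)^{2d+1}$.*

For $\beta\omega_0\ge1$, the factor $m^{-6}$ is bounded. The two bounds in Theorem 1 then match, and so do (15) and (16) whenever both hypotheses hold. This includes chains and planes in the radiation bath.

The proofs rest on three lemmas.

### B. Transverse noise produces dephasing

Equation (1) contains no longitudinal noise. The first lemma shows that it nevertheless controls the longitudinal operators $Z[f]$. We write $\|f\|^2=\sum_j|f(x_j)|^2$.

**Lemma 1.** *Let $f,g$ be real, and put $q(f)=Q[f](\psi)^{1/2}$. Then*

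$$
s^2\|Z[fg]\psi\|^2\le2\big(\|f\|q(g)+\|g\|q(f)\big)^2+2q(f^2g)q(g)+2q(fg^2)q(f).\tag{17}
$$

*Proof.* Let $\zeta=Z[fg]\psi$. Since $[D[f],\bar D[g]]=sZ[fg]$,

$$
s\|\zeta\|^2=\langle D[f]^\dagger\zeta,\bar D[g]\psi\rangle-\langle\bar D[g]^\dagger\zeta,D[f]\psi\rangle .
$$

By (8), $[D[f],D[f]^\dagger]\le\|f\|^2$ and $D[f]\zeta=Z[fg]D[f]\psi+D[f^2g]\psi$. The operator norm of $Z[fg]$ is at most $\|f\|\|g\|$. Hence

$$
\|D[f]^\dagger\zeta\|\le\|f\|\|\zeta\|+\|f\|\|g\|\,q(f)+q(f^2g).
$$

The same estimate holds for $\bar D[g]^\dagger\zeta$, with $f$ and $g$ exchanged. Put $a=\|f\|q(g)+\|g\|q(f)$ and $b=q(f^2g)q(g)+q(fg^2)q(f)$. We get

$$s\|\zeta\|^2\le a\|\zeta\|+\tfrac12a^2+b.$$

Multiply by $s\le1$ and use $sa\|\zeta\|\le\frac12(s^2\|\zeta\|^2+a^2)$. ∎

### C. Dephasing carries dark modes to the bright region

An inhomogeneous longitudinal field shifts the wave vector of a spin wave. The next lemma says that an observable cannot be insensitive both to such shifts and to the decay near $k=0$. It holds for all many-body observables, with constants independent of $N$ and of temperature.

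**Lemma 2.** *Let $\psi\perp\Omega$. For $\Lambda=\{1,\dots,L\}^d$,*

$$
\|\psi\|^2\le8\,Q_0(\psi)+8\pi^2h(L)\sum_{\nu=1}^d\|Z[x^\nu]\psi\|^2.\tag{18}
$$

*For every finite $\Lambda$ and every integer $n\ge2$,*

$$
\|\psi\|^2\lesssim\operatorname*{avg}_{|k|_\infty\le\pi/n}Q_k(\psi)+n^2h(n)\operatorname*{avg}_{|q|_\infty\le4\pi/n}\|Z_q\psi\|^2.\tag{19}
$$

Here $x^\nu$ is a coordinate and avg is the uniform average. The proof is in Appendix B.

### D. A long-lived quasi-conserved quantity

Take three disjoint sets of atoms $\Lambda_1,\Lambda_2,\Lambda_3$. Choose real amplitudes $v_j$ on $\Lambda_1$, and for each $i\in\Lambda_2$ a real function $\pi_i$ on $\Lambda_1$. Define

$$
\mathbf J=\frac1{|\Lambda_3|}\sum_{n\in\Lambda_3}\boldsymbol\sigma_n,\qquad\mathbf W[g]=\sum_{j\ne l}v_jv_l\,\big(g(x_j)-g(x_l)\big)\,\boldsymbol\sigma_j\times\boldsymbol\sigma_l,
$$

$$
X=\sum_{j\ne l}v_jv_l\,\boldsymbol\sigma_j\cdot\boldsymbol\sigma_l-\frac1{m^2}\sum_{i\in\Lambda_2}(\mathbf J\times\boldsymbol\sigma_i)\cdot\mathbf W[\pi_i].\tag{20}
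$$

The first term is the intensity of the spin wave $v$, up to a constant. The second term will cancel its leading response to the bath. The observable $X$ is Hermitian and rotation invariant, so it is exactly conserved when $\alpha=1$.

Let $X'$ be $X$ minus its thermal mean. Let $\varrho^2=\sum_j|x_j-y|^2v_j^2/\|v\|^2$ be the spread of $v$ about any point $y$.

**Lemma 3.** *Suppose that $\sum_i\pi_i$ is constant and that $\sum_i|\pi_i(x)-\pi_i(x')|^2\le\eta|x-x'|^2$. Let $f$ be a complex function such that:*

1. *$|f(x)-f(x')|\le|x-x'|$;*
2. *$\sum_if(x_i)\pi_i=f$ on $\Lambda_1$;*
3. *$\sum_jv_jg(x_j)=0$ for $g=1,\ f,\ \pi_i$ and $f\pi_i$.*

*Then*

$$
\frac{Q[f](X')}{\|X'\|^2}\lesssim\frac{s^2\varrho^2}{m^6}\Big(\eta\,\|f\|_\infty^2+\frac1{|\Lambda_3|}\Big).\tag{21}
$$

The proof is in Appendix C. Condition 3 says that $v$ is dark. The longest lifetime is thus obtained from the most tightly localized dark mode.

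### E. Compact array: proof of Theorem 1

At fixed $N$, $H=H_0+\xi^{-2}H_1+o(\xi^{-2})$. Here $H_0$ is the collective generator, and $H_1$ has the form (9) with coefficients $2x_i\cdot x_j-|x_i|^2-|x_j|^2$. On $\ker H_0$ we have $D[1]\psi=\bar D[1]\psi=0$, so the last two coefficients drop out. First-order degenerate perturbation theory for Hermitian matrices on $\Omega^\perp$ gives

$$
\kappa=2\min_{\psi\in\ker H_0,\ \psi\perp\Omega}\ \frac{\sum_\nu Q[x^\nu](\psi)}{\|\psi\|^2}.\tag{22}
$$

*Lower bound.* For $\psi\in\ker H_0$, apply Lemma 1 with $f=1$ and $g=x^\nu$. Since $q(1)=0$,

$$s^2\|Z[x^\nu]\psi\|^2\le2(N+1)\,Q[x^\nu](\psi).$$

Inserting this in (18), where $Q_0(\psi)=0$, gives (13).

*Upper bound.* Take $\Lambda_1,\Lambda_2,\Lambda_3$ to be disjoint cubes of side $\ell=\lfloor L/3\rfloor$, and put $r=\lfloor(\ell-1)/4\rfloor\ge1$. Define

$$g(0)=1,\qquad g(x)=-\frac{1}{h(r)|x|^{2}}\quad\text{for }0<|x|_\infty\le r,$$

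and $g=0$ elsewhere. Let $v$ be the convolution $g*g$, translated into $\Lambda_1$.

The Fourier series $\hat g$ is even, takes values in $[0,2]$, vanishes at $k=0$ and has mean $1$. Therefore $\hat g^2=O(|k|^4)$, and $v$ is orthogonal to all polynomials of degree at most three. Parseval's identity and Jensen's inequality give

$$
\|v\|^2=\operatorname{avg}\hat g^4\ge1,\qquad\varrho^2\le\operatorname{avg}|\nabla\hat g^2|^2\le16\sum_x|x|^2g(x)^2=\frac{16}{h(r)}\lesssim\frac1{h(L)} .
$$

Let $y_2$ be the centre of $\Lambda_2$ and let $V=\ell^d(\ell^2-1)/12$. Choose

$$
\pi_i(x)=\ell^{-d}+\frac{(x-y_2)\cdot(x_i-y_2)}V .
$$

These functions reproduce every affine $f$, and $\eta=1/V$. Lemma 3 applies to each $f=x^\nu$, with $\eta\|f\|_\infty^2+|\Lambda_3|^{-1}\lesssim1/N$. Since $X'\in\ker H_0$, Eq. (22) yields (14). ∎

By Jensen's inequality, the normalized equilibrium autocorrelation of $X'$ is at least $\exp(-Rt\langle X',HX'\rangle/\|X'\|^2)$. For $\beta\omega_0\ge1$, the explicit observable (20) therefore survives for a time of order $\tau$.

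### F. Extended array: proof of Theorem 2

Suppose that the hypothesis of part (a) holds on $|k|\le r_0$. Choose a real even Schwartz function $F$ whose transform is nonnegative, positive at $0$, and supported in $|k|\le r_0/3$. Put $f_y(x)=F((x-y)/\xi)$ for $y\in\mathbb R^d$. Then $\|f_y\|^2\lesssim\xi^d$, and Lemma 1 with $f=g=f_y$ gives

$$
s^2\|Z[f_y^2]\psi\|^2\lesssim\xi^d\,Q[f_y](\psi)+Q[f_y^3](\psi).
$$

We integrate this over $y$. For a Schwartz function $G$ and vectors $w_j$, Plancherel's identity reads

$$
\int\frac{dy}{\xi^d}\Big\|\sum_jG\Big(\frac{x_j-y}\xi\Big)w_j\Big\|^2=\int\frac{dk}{(2\pi)^d}\,|\hat G(k)|^2\Big\|\sum_je^{ik\cdot x_j/\xi}w_j\Big\|^2 .
$$

The transforms of $F$ and $F^3$ are bounded and supported in $|k|\le r_0$. By (9), the integrated right side is $\lesssim\xi^d\langle\psi,H\psi\rangle$. The transform of $F^2$ is bounded below on a small cube $|k|_\infty\le r_1<1$ inside that ball. Hence

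$$
\operatorname*{avg}_{|q|_\infty\le r_1/\xi}\|Z_q\psi\|^2\lesssim\frac{\xi^d}{s^2}\,\langle\psi,H\psi\rangle .
$$

Now take $n=\lceil4\pi\xi/r_1\rceil$ in (19). Its first term is $\lesssim\langle\psi,H\psi\rangle$ by (9). Its second term is $\lesssim s^{-2}\xi^{d+2}h(\xi)\langle\psi,H\psi\rangle$. This proves (15).

Parts (b) and (c) follow from Lemma 3 with band-limited choices of $v$ and $\pi_i$, given in Appendix D. ∎

## VI. Discussions

Table I collects the results, using $Rs^2=2\gamma_0/\sinh\beta\omega_0$.

**Table I.** Order of $\gamma_0\tau/\sinh\beta\omega_0$ for $\beta\omega_0\ge1$. The last column assumes both hypotheses (a) and (b) of Theorem 2.

| Array | $\xi\to\infty$ first | $N\to\infty$ first |
|---|---|---|
| Chain | $\xi^2N$ | $\xi^3$ |
| Plane | $\xi^2N\ln N$ | $\xi^4\ln\xi$ |
| Cube | $\xi^2N^{4/3}$ | $\xi^6$ |

For comparison, the equidistant model with $1-\alpha\approx\xi^{-2}$ has $\tau\asymp\xi^2/R$ for every $N$. By Sec. IV, this is also the initial decay time of $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ for neighbouring atoms. The prethermal memory of a compact array lasts longer by a factor of order $Nh(L)/s^2$.

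The proofs suggest the following picture. About $M=\min(N,\xi^d)$ atoms share the same field. Because they are polarized, they screen the transverse noise, an effect reminiscent of cooperative shielding in closed systems [18]. What remains is a longitudinal noise, weaker by a factor $s^2/M$. It makes the wave vector of a dark spin wave diffuse until it reaches the radiating part of the Brillouin zone. The function $h$ measures how hard that region is to hit.

The polarization is essential. At $m=0$ with $R$ fixed, the inner product is rotation invariant, so $Q[x^\nu](\psi)=2\|Z[x^\nu]\psi\|^2$ on $\ker H_0$. Equations (18) and (22) then give $\kappa\ge1/(2\pi^2h(L))$. The factor $N$ is absent at infinite temperature, so (14) cannot hold uniformly as $m\to0$.

Theorem 2 also shows that the gaplessness of a subwavelength chain or plane [9] is special to zero temperature. Any thermal occupation opens a gap, of order $\gamma_0\bar n/\xi^3$ for a chain and $\gamma_0\bar n/(\xi^4\ln\xi)$ for a plane when $\bar n$ is small. An infinite cubic array in the radiation bath behaves differently. There $\operatorname{supp}\mu$ is a sphere of zero volume, so (16) gives $\Delta_\infty=0$ at every finite temperature. The hypothesis of part (a) therefore cannot be dropped.

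Our results have three limitations.

1. They concern Eq. (1), without coherent dipole interactions. A Hamiltonian that conserves the number of excitations adds an anti-Hermitian term to $H$. The decay bound $\|e^{t\mathcal L^\dagger}\psi\|\le e^{-\Delta t}\|\psi\|$ for $\psi\perp\Omega$ then remains valid. Our upper bounds on the lifetime survive such interactions, but the lower bounds need not.
2. We do not determine the crossover to infinite temperature.
3. We do not give matching bounds for general $L$ comparable to $\xi$.

## VII. Conclusion

We have determined, up to constant factors, the lifetime of the prethermal state of an atomic array in a smoothly correlated thermal bath. In a compact array it grows at least linearly with the number of atoms, an effect that the equidistant model cannot show. In an extended array whose bath spectrum covers a neighbourhood of zero wave vector, it saturates at a value set by the correlation length. In both regimes it grows as $\sinh\beta\omega_0$ on cooling. These laws limit how long such a state can serve as a memory, and Eq. (20) identifies an observable that reaches the limit.

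## Appendix A: Sum-of-squares form of the generator

Let $\bar p=1-p$, so that $\sqrt{p\bar p}=s/2$. We have $\rho_\beta^{1/2}\sigma^-=\sqrt{\bar p/p}\,\sigma^-\rho_\beta^{1/2}$. The adjoint of $[\sigma^-,\cdot\,]$ is therefore

$$X\mapsto\sqrt{\bar p/p}\,\sigma^+X-\sqrt{p/\bar p}\,X\sigma^+ .$$

The adjoint of $[\sigma^+,\cdot\,]$ follows by exchanging $\sigma^+\leftrightarrow\sigma^-$ and $p\leftrightarrow\bar p$. Hence

$$
(D_i^\dagger D_j+\bar D_i^\dagger\bar D_j)X=\bar p\big(\sigma_i^+[\sigma_j^-,X]-[\sigma_j^+,X]\sigma_i^-\big)+p\big(\sigma_i^-[\sigma_j^+,X]-[\sigma_j^-,X]\sigma_i^+\big).
$$

Sum this against the symmetric matrix $\Gamma$, and use $p=A/R$ and $\bar p=B/R$. The result is $-\mathcal L^\dagger X/R$. Together with (3), this proves (9).

## Appendix B: Proof of Lemma 2

**Step 1: removing the dependence on the size of the observable.** Put $w(n)=(1+n)^{-1/2}$, $\varphi=w(\mathcal N)\psi$ and $S=\langle\varphi,\mathcal N\varphi\rangle$. We have $\mathcal N\ge1$ on $\Omega^\perp$, and $\mathcal N$ commutes with every $Z[f]$. Thus (10) gives

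$$
\tfrac12\|\psi\|^2\le S\le\langle\varphi,H_{\rm loc}\varphi\rangle,\qquad\langle Z[f]\varphi,H_{\rm loc}Z[f]\varphi\rangle\le2\|Z[f]\psi\|^2.\tag{B1}
$$

Split $D=m|0\rangle\langle+|+t$, where $t=-s|z\rangle\langle+|+|-\rangle\langle z|$. The first part lowers $\mathcal N$ by one. The second has norm one and preserves the set of atoms on which an observable acts. So $t_k=\sum_je^{ik\cdot x_j}t_j$ commutes with $\mathcal N$ and satisfies $\|t_k\chi\|\le\|\mathcal N\chi\|$ for every $\chi$. It follows that

$$
D_k\varphi=w(\mathcal N+1)D_k\psi+\big(w(\mathcal N)-w(\mathcal N+1)\big)t_k\psi .
$$

The first term has squared norm at most $\frac12\|D_k\psi\|^2$. For the second, use $0\le w(n)-w(n+1)\le\frac12(1+n)^{-3/2}$ and $n^2/(1+n)^2\le n/4$. Its squared norm is then at most $S/16$. The same argument applies to $\bar D_k$, so

$$
Q_k(\varphi)\le Q_k(\psi)+\tfrac14S.\tag{B2}
$$

**Step 2: a scalar inequality.** For a real function $U$ on $\mathbb Z_n^d$, let $\mathcal D=\operatorname{avg}_a\sum_\nu|U(a+e_\nu)-U(a)|^2$. In Fourier variables $l$ with $|l|_\infty\le n/2$,

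$$\mathcal D=\sum_l\lambda_l|\hat U_l|^2,\qquad\lambda_l=4\sum_\nu\sin^2(\pi l_\nu/n)\ge16|l|^2/n^2.$$

Cauchy–Schwarz gives $|U(0)-\hat U_0|^2\le n^2h(n)\mathcal D/16$. Also $\sum_{l\ne0}|\hat U_l|^2\le n^2\mathcal D/16$, and $h(n)\ge2$. Hence

$$
\operatorname{avg}_aU(a)^2\le2U(0)^2+\tfrac14n^2h(n)\,\mathcal D.\tag{B3}
$$

We apply this to values of the periodic function $u(k)=Q_k(\varphi)^{1/2}$.

**Step 3: proof of (18).** By (8), $D_k=e^{-iZ[k\cdot x]}D_0e^{iZ[k\cdot x]}$, and the same holds for $\bar D_k$ with the signs reversed. Thus $u(k)$ is the norm of the vector

$$\big(D_0e^{iZ[k\cdot x]}\varphi,\ \bar D_0e^{-iZ[k\cdot x]}\varphi\big).$$

The derivative of this vector along $k^\nu$ has squared norm $Q_k(Z[x^\nu]\varphi)$. With $n=L$ and $U(a)=u(2\pi a/L)$, it follows that

$$
|U(a+e_\nu)-U(a)|^2\le\frac{2\pi}L\int_0^{2\pi/L}Q_{2\pi a/L+\theta e_\nu}\big(Z[x^\nu]\varphi\big)\,d\theta .
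$$

The sites are distinct modulo $L$. The average of $Q_k$ over any translate of the grid $2\pi a/L$ is therefore the quadratic form of $H_{\rm loc}$. By (B1), we get $\operatorname{avg}U^2\ge S$ and $\mathcal D\le2(2\pi/L)^2\sum_\nu\|Z[x^\nu]\psi\|^2$. Now (B3) and (B2) give

$$
S\le2Q_0(\psi)+\tfrac12S+2\pi^2h(L)\sum_\nu\|Z[x^\nu]\psi\|^2 .
$$

Since $S\ge\frac12\|\psi\|^2$, this proves (18).

**Step 4: proof of (19).** Equation (8) gives the identity

$$
[Z_q,D_{k+q}^\dagger D_k]=D_k^\dagger D_k-D_{k+q}^\dagger D_{k+q}.
$$

For $\bar D$ the right side has the opposite sign. Take expectations in $\varphi$, use $Z_q^\dagger=Z_{-q}$, and apply Cauchy–Schwarz:

$$
|u(k)^2-u(k+q)^2|\le u(k)\,Q_{k+q}(Z_{-q}\varphi)^{1/2}+u(k+q)\,Q_k(Z_q\varphi)^{1/2}.
$$

Dividing by $u(k)+u(k+q)$ yields

$$
|u(k)-u(k+q)|^2\le Q_{k+q}(Z_{-q}\varphi)+Q_k(Z_q\varphi).\tag{B4}
$$

This is trivially true when the divisor vanishes.

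Tile the Brillouin zone with the cubes $2\pi a/n+[-\pi/n,\pi/n]^d$. Choose independent uniform points $k_a$, one in each cube. Apply (B3) to $U(a)=u(k_a)$ and take expectations.

By (10), the left side becomes $\langle\varphi,H_{\rm loc}\varphi\rangle\ge S$. By (B2), the term $2U(0)^2$ contributes at most $2\operatorname{avg}_{|k|_\infty\le\pi/n}Q_k(\psi)+S/2$.

For a uniformly chosen edge in direction $\nu$, each endpoint $k_a$ or $k_{a+e_\nu}$ is uniform on the zone. Given either endpoint, their difference $q$ has density at most $4^d$ times the uniform density on $|q|_\infty\le4\pi/n$. So (B4), (10) and (B1) give

$$
\mathbb E\,\mathcal D\le4d\cdot4^d\operatorname*{avg}_{|q|_\infty\le4\pi/n}\|Z_q\psi\|^2 .
$$

Absorbing $S/2$ into the left side, as in Step 3, proves (19). ∎

## Appendix C: Proof of Lemma 3

Write $f_j=f(x_j)$. For a unit vector $\mathbf e$, let $\delta_{\mathbf e}=\frac i2[\sum_jf_j\,\mathbf e\cdot\boldsymbol\sigma_j,\cdot\,]$. This is a derivation with $\delta_{\mathbf e}\boldsymbol\sigma_j=f_j\,\mathbf e\times\boldsymbol\sigma_j$. By the parallelogram law,

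$$
Q[f](X')=s\big(\|\delta_{\hat{\mathbf x}}X\|^2+\|\delta_{\hat{\mathbf y}}X\|^2\big).\tag{C1}
$$

Introduce the centred operators $\boldsymbol\tau_j=\boldsymbol\sigma_j+m\hat{\mathbf z}$ and $\mathbf J'=\mathbf J+m\hat{\mathbf z}$. Each component of $\boldsymbol\tau_j$ is orthogonal to the identity and has squared norm at most $s$. Each component of $\mathbf J'$ has squared norm at most $s/|\Lambda_3|$.

**The cancellation.** Fix $\mathbf e\perp\hat{\mathbf z}$ and write $\delta=\delta_{\mathbf e}$. We have $\delta(\boldsymbol\sigma_j\cdot\boldsymbol\sigma_l)=(f_j-f_l)\,\mathbf e\cdot(\boldsymbol\sigma_j\times\boldsymbol\sigma_l)$. So $\delta$ maps the first term of (20) to $\mathbf e\cdot\mathbf W[f]$.

The hypotheses on $\pi_i$ give

$$\sum_i\mathbf W[\pi_i]=0,\qquad\sum_if_i\mathbf W[\pi_i]=\mathbf W[f].$$

Apply the product rule to the second term of (20) and substitute $\boldsymbol\sigma_i=\boldsymbol\tau_i-m\hat{\mathbf z}$. By the first identity, the constant part survives only where $\delta$ acts on $\boldsymbol\sigma_i$. There, the second identity and $\hat{\mathbf z}\times(\mathbf e\times\hat{\mathbf z})=\mathbf e$ produce a term that cancels $\mathbf e\cdot\mathbf W[f]$. What remains is

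$$
\begin{aligned}-m^2\delta X={}&\sum_i\Big[(\delta\mathbf J\times\boldsymbol\tau_i)\cdot\mathbf W[\pi_i]+f_i\big(\mathbf J\times(\mathbf e\times\boldsymbol\tau_i)\big)\cdot\mathbf W[\pi_i]+(\mathbf J\times\boldsymbol\tau_i)\cdot\delta\mathbf W[\pi_i]\Big]\\&-m\big(\mathbf J'\times(\mathbf e\times\hat{\mathbf z})\big)\cdot\mathbf W[f].\end{aligned}\tag{C2}
$$

**The remainder.** The operators $\mathbf W[f]$, $\mathbf W[\pi_i]$ and $\delta\mathbf W[\pi_i]$ are bilinear in $\boldsymbol\sigma_j$ and $\boldsymbol\sigma_l$. Their coefficient arrays have the form $v_jv_l(g_j-g_l)$, possibly multiplied by $f_j$ or $f_l$. These arrays vanish on the diagonal. By condition 3, their row and column sums vanish as well. Every $\boldsymbol\sigma$ in these operators may therefore be replaced by $\boldsymbol\tau$.

The inner product factorizes over atoms, and products of centred operators on different sets of atoms are orthogonal. For fixed components $a,b,c$, this gives

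$$
\Big\|\sum_{i,\ j\ne l}T_{ijl}\,\tau_i^a\tau_j^b\tau_l^c\Big\|^2\le2s^3\sum_{i,j,l}|T_{ijl}|^2 .
$$

The components of $\mathbf J$ and $\delta\mathbf J$ act on $\Lambda_3$ only. Their norms are at most $1$ and $\|f\|_\infty$, respectively. Finally, $\sum_{j,l}v_j^2v_l^2|x_j-x_l|^2\le2\varrho^2\|v\|^4$. Using these facts and the two Lipschitz conditions in (C2), we obtain

$$
\|\delta X\|^2\lesssim\frac{s^3\varrho^2\|v\|^4}{m^4}\Big(\eta\|f\|_\infty^2+\frac1{|\Lambda_3|}\Big).\tag{C3}
$$

**The variance.** In the second term of (20) we may replace $\boldsymbol\sigma_i$ by $\boldsymbol\tau_i$. That term is then orthogonal to the first term and to the identity. By (11) and $\sum_jv_j=0$, the first term contains the orthogonal pieces

$$2ms\sum_jv_j^2|z_j\rangle\qquad\text{and}\qquad2s\sum_{j\ne l}v_jv_l|{+_j}{-_l}\rangle.$$

Hence $\|X'\|^2\ge4m^2s^2\|v\|^4$. Combining this with (C1) and (C3) proves (21). ∎

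## Appendix D: Proof of Theorem 2(b) and (c)

**Part (b).** Take $\Lambda_1=3\mathbb Z^d$ and $\Lambda_2=3\mathbb Z^d+e_1$. Let $\Lambda_3$ be a large finite subset of $3\mathbb Z^d+2e_1$.

Fix $\varepsilon>0$. Choose a smooth even function $0\le\hat F\le1$, supported in $|k|\le2/\xi$ and equal to $1$ on $\xi^{-1}\operatorname{supp}\mu$, such that

$$\int\hat F^2\,dk\le\xi^{-d}\big(|\operatorname{supp}\mu|+\varepsilon\big).$$

Put $F(x)=(2\pi)^{-d}\int\hat F(k)e^{ik\cdot x}dk$ and $\pi_i(x)=3^dF(x-x_i)$. For $|k|\le1/\xi$, Poisson summation gives

$$\sum_ie^{ik\cdot x_i}\pi_i(x)=\hat F(k)e^{ik\cdot x}.$$

So $\sum_i\pi_i$ is constant, and condition 2 holds for $f=e^{ik\cdot x}$ whenever $\xi k\in\operatorname{supp}\mu$. Parseval's identity gives

$$
\sum_i|\pi_i(x)-\pi_i(x')|^2=\Big(\frac3{2\pi}\Big)^d\int\hat F^2\,|e^{ik\cdot x}-e^{ik\cdot x'}|^2dk .
$$

We may therefore take $\eta\lesssim\xi^{-d-2}(|\operatorname{supp}\mu|+\varepsilon)$.

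We define $v$ through its Fourier series $\hat v$ on the cell $[-\pi/3,\pi/3]^d$. Put

$$I(r)=\int_{4/\xi}^r\theta^{1-d}d\theta,\qquad\text{so that}\quad I(1/2)\asymp h(\xi)\ \text{ for }\xi\ge16.$$

Start from the function equal to $0$ for $|k|\le4/\xi$, to $I(|k|)/I(1/2)$ for $4/\xi\le|k|\le1/2$, and to $1$ beyond. Let $\hat v$ be its convolution with a smooth radial probability density of radius $1/\xi$.

Then $v$ is real and rapidly decaying, and $\|v\|\gtrsim1$. Since $\hat v=0$ for $|k|\le3/\xi$, condition 3 holds. Smoothing does not increase the Dirichlet integral, so

$$\varrho^2\lesssim\int|\nabla\hat v|^2dk\lesssim\frac1{I(1/2)}\asymp\frac1{h(\xi)}.$$

The coefficients in (20) are absolutely summable, so the proof of Lemma 3 applies unchanged. Each term involves at most four atoms. The truncations of $X$ to growing boxes therefore converge in operator norm, and so do their images under $D_k$ and $\bar D_k$, uniformly in $k$. Equations (4), (9) and (21) now give

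$$
\frac{\Delta_\infty}R\lesssim\frac{s^2}{m^6h(\xi)}\Big(\frac{|\operatorname{supp}\mu|+\varepsilon}{\xi^{d+2}}+\frac1{|\Lambda_3|}\Big).
$$

Letting $\varepsilon\to0$ and $|\Lambda_3|\to\infty$ proves (16).

**Part (c).** For both functions, $\mu$ has a positive density that is $O(e^{-|k|})$ at large $|k|$. In particular, part (a) applies. Put $K=(6d+4)\ln\xi$. Use the construction above with $\xi$ replaced by $\xi/K$ and $\operatorname{supp}\mu$ replaced by the unit ball.

The region $|k|\le K$ in (9) contributes to the Rayleigh quotient at most a constant times

$$
\frac{s^2}{m^6(\xi/K)^{d+2}h(\xi/K)}\lesssim\frac{s^2K^{2d+1}}{m^6\,\xi^{d+2}h(\xi)}.
$$

The rest of the measure, rescaled by $\xi$ and folded into the Brillouin zone, has density $\lesssim\xi^de^{-K/2}$. Since $X'$ lies in the subspace $\mathcal N\le4$, Eq. (10) bounds its contribution by a constant times $\xi^de^{-K/2}=\xi^{-2d-2}$. At fixed temperature this is smaller than the first contribution for large $\xi$. ∎
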